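\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\newtheorem{ltheorem}{Theorem}
\renewcommand{\theltheorem}{\Alph{ltheorem}}
\newtheorem{lcorollary}[ltheorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\cW{\mathcal{W}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\cN{\mathcal{N}}
\def\cS{\mathcal{S}}
\def\fh{\mathfrak{h}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\NN{\mathbb{N}}
\def\TT{\mathbb{T}}
\def\eps{\varepsilon}
\def\hs{h^{\mathrm{str}}}

\title[Invariance principle beyond quasi-isometric centers]{Invariance principle\\ beyond quasi-isometric centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

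\begin{document}

\begin{abstract}
Crovisier and Poletti proved an invariance principle for partially hyperbolic diffeomorphisms that act quasi-isometrically on their center leaves. We replace this hypothesis by a one-sided recurrence condition on the measure, and we turn the principle into an equivalence.

When the center is one-dimensional, we need no geometric hypothesis besides dynamical coherence: the center disintegration of an ergodic measure with zero center exponent is invariant under stable and unstable holonomies, unless it consists of one or two atoms. In all cases it is invariant between typical points of a same strong leaf. We show that this last statement fails in every center dimension at least three.
\end{abstract}

\maketitle

\section{Introduction}

An invariant measure of a partially hyperbolic diffeomorphism induces a measure on almost every center leaf. The \emph{Invariance Principle} asserts that, when the center carries no expansion, these measures are exchanged by the unstable holonomies. It is due to Ledrappier~\cite{L86} for linear cocycles and to Avila and Viana~\cite{AV} for smooth cocycles with compact fibers. The surveys~\cite{L26,MP} describe its many uses.

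Non-compact center leaves were treated by Avila, Viana and Wilkinson~\cite{AVW} for the volume near time-one maps of geodesic flows. Crovisier and Poletti~\cite{CP} then obtained the principle for arbitrary measures, assuming that all the iterates, positive and negative, are uniform quasi-isometries of the center leaves. An example of Tahzibi and Zhang~\cite{TZ} shows that this assumption cannot simply be erased. \emph{How much of it is needed?}

We prove that the future plays no role, and that the past only has to be controlled along typical orbits, at a positive proportion of the times. For one-dimensional centers nothing is needed at all, apart from excluding the kind of disintegration found in~\cite{TZ}. We state this result first; the definitions follow.

\begin{ltheorem}\label{t.zero}
Let $f$ be a dynamically coherent partially hyperbolic $C^1$ diffeomorphism with one-dimensional center, and let $\mu$ be an ergodic measure with zero center exponent. Then either the center disintegration of $\mu$ is s- and u-invariant, or almost every center leaf is a line whose center measure consists of one or two atoms.
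\end{ltheorem}

\subsection{Invariant foliations and holonomies}
Throughout, $f$ is a $C^1$ diffeomorphism of a closed manifold $M$. It is \emph{partially hyperbolic}: there is a dominated splitting $TM=E^s\oplus E^c\oplus E^u$ into non-trivial bundles and a metric for which $Df$ contracts $E^s$ and expands $E^u$. It is also \emph{dynamically coherent}: besides the strong foliations $\cW^s,\cW^u$, there are invariant foliations $\cW^{cs},\cW^{cu}$ tangent to $E^s\oplus E^c$ and $E^c\oplus E^u$. They intersect along the center foliation $\cW^c$. We write $d^*$ and $B^*_r(x)$ for the distance and the balls in the leaves of $\cW^*$. The measure $\mu$ is always an ergodic invariant probability.

\begin{definition}\label{d.nonshrinking}
The center is \emph{$\mu$-non-shrinking} if, for every $r>0$ and every set $A$ with $\mu(A)>0$, there is $R>0$ such that
$$\limsup_{N\to\infty}\frac1N\sum_{n=0}^{N-1}\mu\big\{x\in A:\ f^{-n}(B^c_r(x))\subset B^c_R(f^{-n}x)\big\}>0.$$
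\end{definition}

In other words, we only exclude that the backward iterates of center balls blow up in measure, along a set of times of density one. In~\cite{CP}, $f$ is called \emph{quasi-isometric in the center} if
$$K^{-1}d^c(x,y)-c\le d^c(f^nx,f^ny)\le Kd^c(x,y)+c$$
for all $n\in\ZZ$ and all $x,y$ in a same center leaf. The first inequality for $n\geq0$ already makes the inclusion in Definition~\ref{d.nonshrinking} true for all $x$ and $n$. Here are two further situations covered by the definition.
\begin{itemize}
\item[--] $f$ is a partially hyperbolic map $L+\varphi$ of a torus, where $L$ is a partially hyperbolic automorphism which expands its center space and $\varphi$ takes values in that space. The center is then $\mu$-non-shrinking for every $\mu$, and is never quasi-isometric.
\item[--] $\mu$-almost every center leaf is compact. No bound on the size of these leaves and no assumption on the other leaves is required.
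\end{itemize}

A \emph{u-holonomy} is a homeomorphism $\fh\colon D\to D'$ between connected open subsets of center leaves, such that $\fh(z)\in\cW^u(z)$ and $d^u(z,\fh(z))$ is locally bounded.

\subsection{Invariant measures under holonomies}
The disintegration of $\mu$ along $\cW^*$ is a family of Radon measures $\mu^*_x$ on the leaves, each defined up to a factor. We write $m\propto m'$ if $m=Km'$ for some $K>0$.

\begin{definition}\label{d.invariant}
The center disintegration is \emph{u-invariant} if there is a full measure set $X$ such that
$$\fh_*(\mu^c_x|_D)\propto\mu^c_y|_{D'}$$
for every u-holonomy $\fh\colon D\to D'$ and all $x\in D\cap X$, $y\in D'\cap X$. It is \emph{weakly u-invariant} if this is only required when $y=\fh(x)$. The stable notions are obtained by considering $f^{-1}$.
\end{definition}

Let $h(f,\mu)$ be the entropy and $h^u(f,\mu)$ the entropy along $\cW^u$. We need a third quantity. Thickening an unstable Bowen ball in the center direction gives a \emph{strip}
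$$\Sigma_n(x,\eps)=\bigcup\big\{B^c_\eps(y):\ y\in f^{-n}(B^u_\eps(f^nx))\big\},$$
and the \emph{strip entropy} is
$$\hs(f,\mu)=\operatorname*{ess\,sup}_x\ \lim_{\eps\to0}\ \limsup_{n\to\infty}-\frac1n\log\mu^{cu}_x(\Sigma_n(x,\eps)).$$

\begin{maintheorem}
Let $f$ be a dynamically coherent partially hyperbolic $C^1$ diffeomorphism and let $\mu$ be an ergodic measure. Then
$$h^u(f,\mu)\le \hs(f,\mu)\le h(f,\mu).$$
If the center is $\mu$-non-shrinking, the center disintegration is u-invariant if and only if $\hs(f,\mu)=h^u(f,\mu)$. In particular it is u-invariant when $h(f,\mu)=h^u(f,\mu)$.

Moreover the invariance is then global: if $x,y$ belong to a suitable full measure set and $\cW^u(y)$ meets $\cW^c(x)$, the projection along unstable leaves is a bijection $\cW^c(x)\to\cW^c(y)$ which sends $\mu^c_x$ to a multiple of $\mu^c_y$.
\end{maintheorem}

The link with exponents is the following known fact:
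\begin{equation}\label{e.LY}
\text{if all the center exponents of $\mu$ are $\le0$, then } h(f,\mu)=h^u(f,\mu).
\end{equation}
It is due to Ledrappier and Young~\cite{LY} for $C^2$ maps and to Brown~\cite{Br} for $C^{1+\alpha}$ maps. For $C^1$ maps it was proved by Gan, Tong and Yang~\cite{GTY} when the center is one-dimensional, and by Tong~\cite{To} in general.

\begin{lcorollary}\label{c.exponents}
If the center is $\mu$-non-shrinking and all the center exponents of $\mu$ are non-positive, then the center disintegration is u-invariant.
\end{lcorollary}

For maps that are quasi-isometric in the center, the implication from $h=h^u$ to u-invariance is the Main Theorem of~\cite{CP}, and Corollary~\ref{c.exponents} is~\cite[Corollary 1.7]{To}. For compact center leaves with hyperbolic quotient, Tahzibi and Yang~\cite{TY} proved that u-invariance is equivalent to the equality between $h^u(f,\mu)$ and the entropy of the quotient measure. The strip entropy takes the place of the latter when there is no quotient. Measures of similar tubes appear, for another purpose, in the work of Ben Ovadia~\cite{BO}.

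\subsection{Systems with no assumption on the center}
Theorem~\ref{t.zero} follows from the next result, applied to $f$ and $f^{-1}$.

\begin{ltheorem}\label{t.one}
Assume that $\dim E^c=1$ and that the center exponent $\lambda^c$ of $\mu$ is non-positive. Then the center disintegration is u-invariant, except possibly when almost every center leaf is a line and
\begin{enumerate}[(a)]
\item either almost every $\mu^c_x$ consists of one or two atoms,
\item or $\lambda^c<0$ and almost every $\mu^c_x$ is non-atomic.
\end{enumerate}
In case (a) it is still weakly u-invariant.
\end{ltheorem}

The example of~\cite{TZ} belongs to case (a). It therefore leaves room for a principle without any geometric hypothesis: \emph{vanishing center exponents imply weak u-invariance}. By Theorem~\ref{t.one} this is true in center dimension one. It is false in general.

\begin{ltheorem}\label{t.example}
For every $k\ge3$ there are a dynamically coherent partially hyperbolic $C^\infty$ diffeomorphism of $\TT^{k+2}$ with $\dim E^c=k$, and a Bernoulli measure whose center exponents all vanish, such that the center disintegration has infinitely many atoms on almost every leaf and is not weakly u-invariant.
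\end{ltheorem}

We have not settled the two following points.

\begin{question}
Do vanishing center exponents imply weak u-invariance when $\dim E^c=2$?
\end{question}

\begin{question}
Does the Main Theorem hold if one only assumes that $\liminf_{n}\operatorname{diam}^c f^{-n}(B^c_r(x))<\infty$ for every $r$ and almost every $x$?
\end{question}

\subsection{Strategy of the proof and organization of the paper}
As in~\cite{TY,CP}, the goal is to show that $\mu^{cu}_x$ is a product, by comparing the unstable measures with their average along the center. In~\cite{CP} this is done on a sequence of partitions into strips which is common to many unstable plaques. Building these partitions uses the control of the center in both time directions. We use no common partition.

Projecting $\mu$ along the center plaques of a small box gives a measure $\nu$ on each unstable plaque. When $\hs=h^u$, the measures $\nu$ and $\mu^u_x$ give the same exponential size to dynamical balls. A martingale argument, in the spirit of Kakutani~\cite{Ka}, shows that $f^n_*\nu$ is then close to $\mu^u_{f^nx}$ for most $n$ (Section~\ref{s.strip}). This remains true if any other measure is added to $\nu$. Hence two boxes joined by a center path can share a single $\nu$, and two unstable measures whose pasts often visit such a pair of boxes are approximated by the same sequence. This gives the Main Theorem (Section~\ref{s.main}).

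For Theorem~\ref{t.one}, the center measures themselves control the length of center arcs. In the non-atomic case the resulting return times may have zero density, and a separate argument is needed (Section~\ref{s.one}). Theorem~\ref{t.example} is proved in Section~\ref{s.example}.

\subsection{Notations and general definitions}
We fix $\eps_0>0$ small and set $\cW^*_{loc}(x)=B^*_{\eps_0}(x)$. A local center leaf and a local unstable leaf meet at most once, and they do meet if their base points are close enough in a same cu-leaf.

\subsubsection{Disintegrations}
We use the following standard properties, for $*\in\{u,c,cu\}$. On an invariant full measure set $M_0$, the point $x$ lies in the support of $\mu^*_x$, one has $f_*\mu^*_x\propto\mu^*_{fx}$, and $\mu^*_x\propto\mu^*_y$ for $x,y$ in a same leaf. If a Borel set is measurably partitioned into subsets of leaves having positive leafwise measure, then the conditional measures of $\mu$ are proportional to the restrictions of the $\mu^*_x$. By transitivity of disintegrations, for almost every $x$ the same holds for $*\in\{u,c\}$ when $\mu$ is replaced by the $\sigma$-finite measure $\mu^{cu}_x$. The full measure sets called $X$ are always taken inside $M_0$.

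\subsubsection{Center holonomies}\label{ss.lift}
Let $\gamma\colon[0,1]\to M$ be a path in a center leaf. A \emph{lift} of $\gamma$ is a center path $\gamma'$ such that $\gamma'(t)\in\cW^u(\gamma(t))$, with $d^u(\gamma(t),\gamma'(t))$ bounded. A lift is determined by its starting point. Indeed, after backward iteration two lifts are $d^u$-close, so the set of $t$ where they agree is open and closed. For the same reason, a lift of an injective path is locally injective. The \emph{center holonomy} $\fh^c_\gamma$ is the map $\gamma'(0)\mapsto\gamma'(1)$. It is a homeomorphism between neighborhoods of $\gamma(0)$ and $\gamma(1)$ in their unstable leaves.

\subsubsection{Unstable partitions}
Following~\cite{LS} (see~\cite{HHW} for $C^1$ maps), we fix a finite Borel partition $\cP$ with small diameter, such that the measures of the $\theta^k$-neighborhoods of its boundary are summable, where $\theta=\sup\|Df^{-1}|_{E^u}\|$. We define, at every point,
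$$\eta(x)=\{y\in\cW^u_{loc}(x):\ \cP(f^{-k}y)=\cP(f^{-k}x)\ \text{for all } k\ge0\},$$
and $\eta_n=f^{-n}\eta$ for $n\in\ZZ$. Each atom of $\eta_n$ is a finite union of atoms of $\eta_{n+1}$, and the diameters tend to $0$ as $n\to+\infty$. For almost every $x$, the atom $\eta(x)$ is a neighborhood of $x$ in $\cW^u(x)$; by recurrence, every compact subset of $\cW^u(x)$ then lies in some $\eta_{-m}(x)$. Finally $h^u(f,\mu)=H_\mu(\eta_1|\eta)$, so that Birkhoff's theorem gives
\begin{equation}\label{e.hu}
-\tfrac1n\log\mu^u_x(\eta_n(x))\longrightarrow h^u(f,\mu)\quad\text{almost everywhere.}
\end{equation}
From now on we omit $(f,\mu)$ in the entropies.

\section{The strip entropy}\label{s.strip}
No assumption is made on the center in this section.

\subsection{Upper bounds}

\begin{proposition}\label{p.upper}
One has $\hs\le h$. If the center disintegration is u-invariant, then $\hs\le h^u$.
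\end{proposition}

\begin{proof}
Fix $\eps>0$ small and a finite partition $\cQ$ whose diameter is much smaller than $\eps$. Let $\cQ_n=\bigvee_{k=0}^nf^{-k}\cQ$ and take $z\in\cQ_n(x)\cap\cW^{cu}_{loc}(x)$. By induction, $f^kz$ is close to $f^kx$ inside $\cW^{cu}_{loc}(f^kx)$ for $0\le k\le n$. The intersection points $y_k$ of $\cW^c_{loc}(f^kz)$ with $\cW^u_{loc}(f^kx)$ satisfy $f(y_k)=y_{k+1}$, $y_n\in B^u_\eps(f^nx)$ and $z\in B^c_\eps(y_0)$. Hence
$$\cQ_n(x)\cap\cW^{cu}_{loc}(x)\subset\Sigma_n(x,\eps).$$
Let $m_x$ be the conditional probabilities of $\mu$ on the plaques of a small chart of $\cW^{cu}$. In each plaque, the atoms $Q\in\cQ_n$ such that $m_x(Q)<n^{-2}\mu(Q)$ have total $m_x$-mass at most $n^{-2}$. By the Borel--Cantelli lemma, almost every $x$ in the chart satisfies $m_x(\cQ_n(x))\ge n^{-2}\mu(\cQ_n(x))$ for $n$ large. The Shannon--McMillan--Breiman theorem gives $\hs\le h$.

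Now assume u-invariance. In a typical cu-leaf, consider a small open set $D^c\times D^u$ with product structure. The canonical maps between its center slices are u-holonomies, so the restriction of $\mu^{cu}$ is a product $m^c\times m^u$. For almost every point $x$ of this set, $m^u$ is proportional to $\mu^u_x$ on the slice of $x$, and the center coordinate of $x$ is in the support of $m^c$. Take $k$ such that the atoms of $\eta_k$ have diameter less than $\eps$. For $n$ large, $\Sigma_n(x,\eps)$ contains the product of a fixed center neighborhood of $x$ with $\eta_{n+k}(x)$. Thus $\mu^{cu}_x(\Sigma_n(x,\eps))\ge c(x,\eps)\,\mu^u_x(\eta_{n+k}(x))$ with $c(x,\eps)>0$, and~\eqref{e.hu} concludes.
\end{proof}

\subsection{Weighted boxes}
A \emph{box} is an open set $U$ of small diameter, with a homeomorphism onto a product of discs $D^c\times D^u\times D^s$ in which the center plaques are the sets $D^c\times\{v\}\times\{s\}$ and the cu-plaques are the sets $D^c\times D^u\times\{s\}$. Let $p\colon U\to T=D^u\times D^s$ be the projection. It is injective on each \emph{unstable plaque} $\cW^u_U(x)$, the component of $x$ in $\cW^u(x)\cap U$.

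A \emph{weighted box} is a triple $\kappa=(U,p,\omega)$, where $\omega$ is any finite measure on $T$ such that $\omega\ge p_*(\mu|_U)$. We fix a Borel family $(\omega_s)_{s\in D^s}$ of conditional probabilities of $\omega$ on the sets $D^u\times\{s\}$. For $x\in U$ with last coordinate $s$, we define a measure on $\cW^u_U(x)$ by
$$\nu^\kappa_x(A)=\omega_s(p(A)).$$
It only depends on the unstable plaque of $x$. It may be singular with respect to $\mu^u_x$. We compare the two measures between the generations $n$ and $n+\ell$:
$$\Delta^\kappa_{n,\ell}(x)=\sum_{P\in\eta_{n+\ell},\,P\subset\eta_n(x)}\left|\frac{\nu^\kappa_x(P)}{\nu^\kappa_x(\eta_n(x))}-\frac{\mu^u_x(P)}{\mu^u_x(\eta_n(x))}\right|\ \in[0,2].$$
We give this quantity the value $2$ if $x\in U$ but $\eta_n(x)$ is not a subset of $\cW^u_U(x)$ with positive $\nu^\kappa_x$-measure, and the value $0$ if $x\notin U$.

\begin{proposition}\label{p.martingale}
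For every weighted box $\kappa$, every $\ell\ge1$ and almost every $x\in U$,
$$\limsup_{N\to\infty}\frac1N\sum_{n=0}^{N-1}\Delta^\kappa_{n,\ell}(x)^2\le4\ell\,(\hs-h^u).$$
In particular $h^u\le\hs$.
\end{proposition}

\begin{proof}
We omit $\kappa$. For $x\in U$ and $n$ large we have $\eta_n(x)\subset\cW^u_U(x)$, and we set $Z_n(x)=\nu_x(\eta_n(x))/\mu^u_x(\eta_n(x))$.

\begin{claim}
For almost every $x\in U$, $\ \limsup-\frac1n\log Z_n(x)\le\hs-h^u$.
\end{claim}
\begin{proof}
Since $\omega\ge p_*(\mu|_U)$, for almost every $x$ the measure $\omega_s$ dominates a positive multiple of the projection by $p$ of the restriction of $\mu^{cu}_x$ to the cu-plaque of $x$. Take $\eps=1/k$ so small that $B^c_\eps(y)\subset U$ for all $y$ near $x$, and that $G=\{z:\eta(z)\supset B^u_\eps(z)\}$ has positive measure. Let $m(n)$ be the first time $m\ge n$ such that $f^mx\in G$. By Birkhoff's theorem $m(n)/n\to1$. For $m=m(n)$ we have $f^{-m}(B^u_\eps(f^mx))\subset\eta_n(x)$. Hence, for $n$ large, $p(\Sigma_m(x,\eps))\subset p(\eta_n(x))$ and
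$$\nu_x(\eta_n(x))\ge c(x)\,\mu^{cu}_x(\Sigma_{m(n)}(x,\eps)),\qquad c(x)>0.$$
The claim follows from~\eqref{e.hu} and the definition of $\hs$.
\end{proof}

Fix $n_0$ and a typical atom $Q$ of $\eta_{n_0}$ contained in an unstable plaque of $U$. On $Q$ the measure $\nu=\nu_x$ does not depend on $x$, and we normalize $\mu^u$ to be a probability. By the claim, $Z_n>0$ almost surely for all $n\ge n_0$. Let $(a_P)$ and $(b_P)$ be the two probability vectors compared in $\Delta_{n,\ell}(x)$, and let $\rho_n(x)=\sum_P\sqrt{a_Pb_P}\in(0,1]$. A direct computation and the Cauchy--Schwarz inequality give
$$\mathbb E\big[Z_{n+\ell}^{1/2}\,\big|\,\eta_n\big]=\rho_nZ_n^{1/2},\qquad \Delta_{n,\ell}^2\le4(1-\rho_n^2)\le-8\log\rho_n.$$
Along a progression $k_j=k_0+j\ell$ with $k_0\ge n_0$, the sequence $Z_{k_j}^{1/2}/\prod_{i<j}\rho_{k_i}$ is thus a positive martingale. It is almost surely bounded, so
$$\sum_{i<j}\Delta_{k_i,\ell}(x)^2\le-4\log Z_{k_j}(x)+C(x).$$
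We add these inequalities over the $\ell$ residue classes and apply the claim.
\end{proof}

\section{Invariance under holonomies}\label{s.main}
In this section we prove the Main Theorem. By Propositions~\ref{p.upper} and~\ref{p.martingale}, we already know that $h^u\le\hs\le h$ and that u-invariance implies $\hs=h^u$. \emph{We assume in the whole section that $\hs=h^u$.}

\subsection{Linked boxes}
Two weighted boxes $\kappa=(U,p,\omega)$ and $\kappa'=(U',p',\omega)$, with the same transversal $T$, are \emph{linked} if for each $t\in T$ the plaques $p^{-1}(t)$ and $p'^{-1}(t)$ lie in a same center leaf, and if their common weight is
$$\omega=p_*(\mu|_U)+p'_*(\mu|_{U'}).$$

\begin{lemma}\label{l.link}
For every $R>0$ there are $\rho,\rho'>0$ and finitely many linked pairs with the following property. For any center path $\gamma$ of length at most $R$, from $a$ to $b$, the holonomy $\fh^c_\gamma$ maps $B=B^u_\rho(a)$ homeomorphically onto an open set $B'\supset B^u_{\rho'}(b)$, and one of the pairs satisfies
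$$B\subset U,\qquad B'\subset U',\qquad(\fh^c_\gamma)_*(\nu^\kappa_a|_B)=\nu^{\kappa'}_b|_{B'}.$$
\end{lemma}

\begin{proof}
The $R$-Lipschitz center paths form a compact set for the uniform topology. Let $\gamma_0$ be one of them. The holonomy of the foliation $\cW^c$ along $\gamma_0$ is a homeomorphism $H\colon T\to T'$ between small transversals to $E^c$ through its endpoints. It preserves the traces of $\cW^{cu}$, and we take for $T$ a chart $D^u\times D^s$ of the trace foliation. Thickening $T$ and $T'$ by small center discs gives boxes $U,U'$. Let $p$ be the projection on $T$, and $p'$ the projection on $T'$ followed by $H^{-1}$. This defines a linked pair. Every center path $\gamma'$ uniformly close to $\gamma_0$ goes from $U$ to $U'$ and satisfies $p(\gamma'(0))=p'(\gamma'(1))$.

By compactness there are $\delta>0$ and finitely many pairs such that, for each $R$-Lipschitz center path $\gamma$, one pair serves for all the center paths $\delta$-close to $\gamma$. By the local product structure, if $\rho$ is small then the lifts of $\gamma$ starting in $B^u_\rho(a)$ exist and are $\delta$-close to $\gamma$. Thus $p'\circ\fh^c_\gamma=p$ on $B$, which gives the equality of the measures. The lifts of the reversed path provide $\rho'$.
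\end{proof}

We enumerate as $\kappa_1,\kappa_2,\dots$ the weighted boxes obtained for all integers $R$.

\subsection{Approximation of the unstable measures}
Let us set
$$e_n(x)=\sum_{j\ge1}\sum_{m=1}^n2^{-j-m}\Delta^{\kappa_j}_{n-m,\,2m}(f^{-n}x),\qquad \bar e_N=\frac1N\sum_{n=0}^{N-1}\int e_n\,d\mu.$$
By Proposition~\ref{p.martingale}, the invariance of $\mu$ and dominated convergence, $\bar e_N\to0$. An infinite set $\cS\subset\NN$ is \emph{admissible} if $\sum_{N\in\cS}\bar e_N<\infty$. In that case, for almost every $x$,
\begin{equation}\label{e.cesaro}
\frac1N\sum_{n=0}^{N-1}e_n(x)\longrightarrow0\quad\text{as $N\to\infty$ in $\cS$.}
\end{equation}
A set $\cN\subset\NN$ is \emph{$\cS$-large} if $\limsup_{N\in\cS}\frac1N\#(\cN\cap[0,N))>0$.

\begin{lemma}\label{l.vague}
The following holds for almost every $x$. Assume that $n_i\to\infty$, that $e_{n_i}(x)\to0$ and that all the points $f^{-n_i}x$ belong to one box $\kappa=\kappa_j$. Let $\nu_i=f^{n_i}_*\nu^\kappa_{f^{-n_i}x}$. Then there are $c_i>0$ such that $c_i\nu_i\to\mu^u_x$ vaguely on $\cW^u(x)$.
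\end{lemma}

\begin{proof}
For each $m$ we have $\Delta^\kappa_{n_i-m,2m}(f^{-n_i}x)\to0$. This means that
$$\frac{\nu_i(P)}{\nu_i(\eta_{-m}(x))}\longrightarrow\frac{\mu^u_x(P)}{\mu^u_x(\eta_{-m}(x))}$$
for each atom $P\subset\eta_{-m}(x)$ of $\eta_m$. The set $\eta(x)$ is a finite union of such atoms. With $c_i=\mu^u_x(\eta(x))/\nu_i(\eta(x))$, which does not depend on $m$, we get $c_i\nu_i(P)\to\mu^u_x(P)$. Finally, a continuous function with compact support is a uniform limit of step functions on these atoms, all supported in a fixed set $\eta_{-m_0}(x)$.
\end{proof}

\begin{proposition}\label{p.core}
Let $\cS$ be admissible and let $Y$ be an invariant Borel set of full measure, saturated by center leaves. There is a full measure set $X\subset Y$ with the following property.

Let $x,y\in X$, $b\in\cW^u(y)$, and let $\cN$ be $\cS$-large. For $n\in\cN$, let $\gamma_n$ be a center path from $f^{-n}x$ to $f^{-n}b$, with length bounded by an integer $R$. Consider the maps
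$$\fh_n=f^n\circ\fh^c_{\gamma_n}\circ f^{-n}\colon\ f^n(B^u_\rho(f^{-n}x))\to\cW^u(y).$$
If any two of them agree at the points of $Y$ where both are defined, then together they define a bijection $\fh\colon Y\cap\cW^u(x)\to Y\cap\cW^u(y)$, and $\fh_*\mu^u_x\propto\mu^u_y$.
\end{proposition}

\begin{proof}
For a linked pair, $p(Y\cap U)=p'(Y\cap U')$ has full $\omega$-measure. Hence for almost every $x$, all the measures $\nu^{\kappa_j}_{f^{-n}x}$ that are defined are carried by $Y$. Let $X$ be the set of points of $Y$ which have this property, for which $\mu^u_x$ is carried by $Y$, and which satisfy~\eqref{e.cesaro} and Lemma~\ref{l.vague}.

Let $F$ and $F'$ be the closures of $Y\cap\cW^u(x)$ and $Y\cap\cW^u(y)$ in their leaves. The $\fh_n$ are homeomorphisms between open sets and they preserve $Y$. By Lemma~\ref{l.link}, any given compact subsets of the two leaves are contained in their domains and images for $n$ large. By continuity the $\fh_n$ agree on $F$, so they define a homeomorphism $\fh\colon F\to F'$.

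Since $\cN$ is $\cS$-large, \eqref{e.cesaro} gives $n_i\to\infty$ in $\cN$ such that $e_{n_i}(x)+e_{n_i}(y)\to0$. We may assume that Lemma~\ref{l.link} associates the same pair $(\kappa,\kappa')$ to all the paths $\gamma_{n_i}$. For $i$ large, $f^{-n_i}y$ belongs to $B^u_{\rho'}(f^{-n_i}b)$, hence to the unstable plaque of $f^{-n_i}b$ in $U'$. By Lemma~\ref{l.vague}, the measures
$$\nu_i=f^{n_i}_*\nu^\kappa_{f^{-n_i}x},\qquad\nu'_i=f^{n_i}_*\nu^{\kappa'}_{f^{-n_i}y}$$
satisfy $c_i\nu_i\to\mu^u_x$ and $c'_i\nu'_i\to\mu^u_y$. They are carried by the closed sets $F$ and $F'$. By Lemma~\ref{l.link}, $\fh_*\nu_i$ and $\nu_i'$ coincide on any given compact set for $i$ large. Therefore $c_i\nu'_i\to\fh_*\mu^u_x$. The non-zero Radon measures $\fh_*\mu^u_x$ and $\mu^u_y$ are limits of multiples of the same sequence, so they are proportional.
\end{proof}

\subsection{Consequences of the non-shrinking condition}
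Let $\cN(x,r,R)$ be the set of $n\ge0$ such that $f^{-n}(B^c_r(x))\subset B^c_R(f^{-n}x)$. The second item below extends the uniqueness part of~\cite[Theorem C]{CP}.

\begin{lemma}\label{l.recurrence}
If the center is $\mu$-non-shrinking, there is an admissible set $\cS$ such that for almost every $x$:
\begin{enumerate}[(i)]
\item for every $r$ there is $R$ such that $\cN(x,r,R)$ is $\cS$-large;
\item $\cW^c(x)$ meets each unstable leaf at most once.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G(\cS,r)$ be the set of $x$ such that $\cN(x,r,R)$ is $\cS$-large for some $R$. Given countably many admissible sets, there is an admissible set which contains each of them up to finitely many elements. So we can choose $\cS$ which maximizes $\mu(G(\cS,r))$ simultaneously for all integers $r$. Suppose that $A=M\setminus G(\cS,r)$ has positive measure. Definition~\ref{d.nonshrinking} gives $R$, $c>0$ and an infinite set $\cS'$, which we may take admissible, such that
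$$\int_A\tfrac1N\#\big(\cN(x,r,R)\cap[0,N)\big)\,d\mu(x)\ge c\quad\text{for all }N\in\cS'.$$
By the reverse Fatou lemma, $\mu(A\cap G(\cS',r))>0$. Then $\cS\cup\cS'$ contradicts the maximality. This proves (i).

Closed center balls are compact, so the function
$$\delta_R(x)=\inf\{d(z,z'):\ z,z'\in B^c_R(x),\ d^c(z,z')\ge\eps_0\}$$
is positive. By Birkhoff's theorem, for almost every $x$ and every integer $R$, any set of times along which $\delta_R(f^{-n}x)\to0$ has density zero. Now assume that $z\ne z'$ in $B^c_r(x)$ lie in a same unstable leaf. Then $d^u(f^{-n}z,f^{-n}z')\to0$, which forces $d^c(f^{-n}z,f^{-n}z')\ge\eps_0$ for $n$ large. Hence $\delta_R(f^{-n}x)\to0$ along $\cN(x,r,R)$, for every $R$. This contradicts (i).
\end{proof}

\subsection{Proof of the Main Theorem}
Assume that the center is $\mu$-non-shrinking and let $\cS$ be given by Lemma~\ref{l.recurrence}. Property (ii) is invariant and only depends on the center leaf. It thus holds on an invariant, center-saturated, $\sigma$-compact set $Y$ of full measure. Let $X$ be given by Proposition~\ref{p.core}. We reduce it so that its points satisfy (i), and their cu-leaves are typical for the disintegrations.

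Let $x\in X$ and $b\in\cW^c(x)$. By (i), there are center paths $\gamma_n$ of bounded length from $f^{-n}x$ to $f^{-n}b$, for $n$ in an $\cS$-large set. For $z\in Y\cap\cW^u(x)$, the point $\fh_n(z)$ belongs to $\cW^c(z)\cap\cW^u(b)$. By (ii) it is the only point of this intersection, and we denote it by $[z,b]$. In particular it does not depend on $n$. Proposition~\ref{p.core} gives
\begin{equation}\label{e.cinv}
[\,\cdot\,,b]_*\mu^u_x\propto\mu^u_y\quad\text{for every } y\in X\cap\cW^u(b).
\end{equation}

Let $O(x)$ be the union of the unstable leaves that meet $\cW^c(x)$. It is open in $\cW^{cu}(x)$. The domains and images of the $\fh_n$ exhaust the unstable leaves, so by (ii) the map $(z,b)\mapsto[z,b]$ is a Borel bijection
$$(Y\cap\cW^u(x))\times\cW^c(x)\longrightarrow Y\cap O(x).$$
Note also that for $z\in X\cap\cW^u(x)$ one can exchange the roles of $x$ and $z$. The projection along unstable leaves is therefore a bijection between $\cW^c(x)$ and $\cW^c(z)$.

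In these product coordinates, \eqref{e.cinv} says that the conditional measures of $\mu^{cu}_x$ on almost all unstable slices are proportional to $\mu^u_x$. Hence $\mu^{cu}_x|_{O(x)}$ is a product, and its conditional measures on almost all center slices are proportional to each other. Consequently $\mu^{cu}_x$-almost every $y\in O(x)$ has the following property:
\begin{itemize}
\item[(P)] $y\in X$ and, for $\mu^u_y$-almost every $z$, we have $z\in X$ and the projection $\cW^c(y)\to\cW^c(z)$ sends $\mu^c_y$ to a multiple of $\mu^c_z$.
\end{itemize}
A typical cu-leaf is covered, up to a null set, by countably many open sets $O(x)$. So (P) holds $\mu$-almost everywhere.

Let $x,y$ satisfy (P), and assume that $\cW^u(y)$ meets $\cW^c(x)$ at a point $b$. By~\eqref{e.cinv}, there is $z\in\cW^u(x)$ such that the conclusion of (P) holds both for $(x,z)$ and for $(y,[z,b])$. The points $z$ and $[z,b]$ have the same center leaf. Composing the two projections, we obtain a bijection $\cW^c(x)\to\cW^c(y)$ along unstable leaves which sends $\mu^c_x$ to a multiple of $\mu^c_y$. This is the global invariance.

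Finally, if $\fh\colon D\to D'$ is a u-holonomy with $x\in D$ and $y\in D'$, then $\cW^u(y)$ meets $\cW^c(x)$ at $\fh^{-1}(y)$, and by (ii) $\fh$ is a restriction of this bijection. So the center disintegration is u-invariant. \qed

\section{One-dimensional centers}\label{s.one}
In this section we prove Theorem~\ref{t.one}. By~\eqref{e.LY} we have $h^u=\hs=h$. If almost every center leaf is a circle, the center is $\mu$-non-shrinking and the Main Theorem applies. By ergodicity, we may thus assume that almost every center leaf is a line. Again by ergodicity, the measures $\mu^c_x$ are almost all finite or almost all infinite, and almost all purely atomic or almost all non-atomic.

\subsection{Mass transport}
Let $F(x,y,m)\ge0$ be a measurable function of two points of a center leaf and of a measure on that leaf, such that $F(x,y,tm)=F(x,y,m)/t$. Then
\begin{equation}\label{e.transport}
\iint F(x,y,\mu^c_x)\,d\mu^c_x(y)\,d\mu(x)=\iint F(y,x,\mu^c_x)\,d\mu^c_x(y)\,d\mu(x).
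\end{equation}
This is a form of the mass transport principle (see~\cite[Chapter 8]{LP}). To check it, note that every compact arc of a line leaf lies in a plaque of an embedded chart of $\cW^c$, and that countably many charts suffice. The set of pairs thus splits into countably many symmetric Borel sets, each made of pairs lying in a same plaque of one chart. On such a set, homogeneity allows us to replace $\mu^c_x$ by the conditional probability on the plaque, and~\eqref{e.transport} is Fubini's theorem.

Let $q_r(x)$ be the smaller of the $\mu^c_x$-masses of the two closed center arcs of length $r$ with endpoint $x$.

\begin{lemma}\label{l.transport}
\emph{(i)} For $0<r<R$, the function $\log\big(\mu^c_x(B^c_R(x))/q_r(x)\big)$ is integrable.

\emph{(ii)} If the measures $\mu^c_x$ are infinite, then for almost every $x$ both half-leaves have infinite mass.
\end{lemma}

\begin{proof}
We identify a leaf with $\RR$ and write $m$ for its measure.

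(i) Take $F=\mathbf 1_{|x-y|<R}\,\big(m(B^c_R(x))\,q_r(x)\big)^{-1/2}$, with $q_r$ computed from $m$. The left side of~\eqref{e.transport} is the integral of the square root of our ratio. On the right side, cut $B^c_R(x)$ into $\lceil2R/r\rceil$ intervals $J$ of length at most $r$. Each of them contributes at most
$$m(J)^{-1/2}\int_J\Big(m(J\cap(-\infty,y])^{-1/2}+m(J\cap[y,\infty))^{-1/2}\Big)dm(y)\le4.$$

(ii) On the leaves where exactly one closed half-leaf $H_x$ from $x$ has finite mass, take $F=\mathbf 1_{y\in H_x}/m(H_x)$; elsewhere take $F=0$. The left side of~\eqref{e.transport} is at most $1$. On such a leaf, with $H_y=(-\infty,y]$ say, the inner integral on the right side is $\int_{[x,\infty)}dm(y)/m(H_y)$. It diverges, because its part over $(y_0,y_1]$ is at least $1-m(H_{y_0})/m(H_{y_1})$, which tends to $1$ as $y_1\to\infty$. So these leaves form a null set.
\end{proof}

\subsection{Finite center measures}
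We normalize $\mu^c_x$ to be a probability. The smaller of the masses of the two open half-leaves from $x$ is an invariant function, hence a constant $c$. For a probability $m$ on $\RR$, the set $\{t:m((-\infty,t))=c\}$ is an interval whose mass is carried by its right endpoint, and symmetrically for the other side. So $\mu^c_x$ consists of at most two atoms (compare with~\cite{TZ}), and we are in case (a).

It remains to prove the weak u-invariance. It is trivial if $\mu^c_x=\delta_x$. Otherwise, since $\mu^c_x(\{x\})$ is invariant, $\mu^c_x=\frac12(\delta_x+\delta_{\tau x})$ for an involution $\tau$ which commutes with $f$. Let $\gamma_x$ be the arc from $x$ to $\tau x$. By Birkhoff's theorem, the arcs $f^{-n}\gamma_x=\gamma_{f^{-n}x}$ have bounded length along a set of times of positive density. We apply Proposition~\ref{p.core} to these arcs, with $Y=M$, any admissible $\cS$, and $y=b=\tau x$. The maps $\fh_n$ agree, since they are all restrictions of $\fh^c_{\gamma_x}$. Hence, for almost every $x$, the map $\fh^c_{\gamma_x}$ sends $\mu^u_x$ to a multiple of $\mu^u_{\tau x}$.

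It follows that, for $\mu^u_x$-almost every $z$, both $z$ and $\fh^c_{\gamma_x}(z)$ are atoms of $\mu^c_z$. They are distinct, being the endpoints of a locally injective path in a line. So $\gamma_z$ is a lift of $\gamma_x$, up to parametrization. If two points $x,y$ of a same unstable leaf have this property, a common choice of $z$ shows that $\gamma_y$ is a lift of $\gamma_x$. Let $\fh\colon D\to D'$ be a u-holonomy with $\fh(x)=y$. By uniqueness of lifts, $\tau x\in D$ if and only if $\tau y\in D'$, and then $\fh(\tau x)=\tau y$. This is the weak u-invariance.

\subsection{Infinite atomic center measures}
We normalize by $\mu^c_x(\{x\})=1$, so that $f_*\mu^c_x=\mu^c_{fx}$. The arcs $f^{-n}(B^c_r(x))$ all have the same mass $a$. Such an arc is contained in $B^c_R(f^{-n}x)$ as soon as $q_R(f^{-n}x)>a$. By Lemma~\ref{l.transport}(ii) and Birkhoff's theorem, for $R$ large this happens with positive frequency. By Fatou's lemma the center is $\mu$-non-shrinking, and the Main Theorem gives the u-invariance.

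\subsection{Infinite non-atomic center measures}
If $\lambda^c<0$ we are in case (b). The next proposition thus ends the proof of Theorem~\ref{t.one}. Its last step is the argument based on Lusin's theorem that Einsiedler and Katok~\cite{EK} use for isometric directions. Here the isometry is replaced by the recurrence of a cocycle.

\begin{proposition}
If $\lambda^c=0$ and the measures $\mu^c_x$ are infinite and non-atomic, then they are u-invariant.
\end{proposition}

\begin{proof}
We normalize by $\mu^c_x(B^c_1(x))=1$ and define $\phi$ by $f_*\mu^c_x=e^{\phi(x)}\mu^c_{fx}$. Its Birkhoff sums are
$$\phi_n(x)=\log\mu^c_x\big(f^{-n}(B^c_1(f^nx))\big),\qquad n\in\ZZ.$$
Since $f^{\pm1}$ is Lipschitz, Lemma~\ref{l.transport}(i) shows that $\phi$ is integrable.

\begin{claim}
$\int\phi\,d\mu=0$.
\end{claim}
\begin{proof}
Fix $\eps>0$ and a typical point $x$. As $\lambda^c=0$ and $\log\|Df|_{E^c}\|$ is uniformly continuous, $f^{-n}(B^c_1(f^nx))$ contains the center ball of radius $e^{-\eps|n|}$ around $x$, for $|n|$ large. By differentiation of measures on the line, $\liminf_{r\to0}\mu^c_x(B^c_r(x))/r>0$. Hence $\liminf\phi_n(x)/|n|\ge0$, both as $n\to+\infty$ and as $n\to-\infty$. These two limits are $\pm\int\phi\,d\mu$.
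\end{proof}

By Atkinson's theorem~\cite{At}, an integrable cocycle with zero mean over an ergodic probability preserving map is recurrent. So the map $\hat f(x,s)=(fx,s-\phi(x))$ of $M\times\RR$, which preserves $\hat\mu=\mu\times\mathrm{Leb}$, is conservative. It records the mass of arcs: if $\hat f^{-n}(x,s)=(x_n,s_n)$ and $I\subset\cW^c(x)$, then
\begin{equation}\label{e.mass}
\mu^c_{x_n}(f^{-n}I)=e^{s_n-s}\mu^c_x(I).
\end{equation}

Using arc length, we regard $\mu^c_x$ as a measure on $E^c(x)$. By Lusin's theorem there are increasing compact sets $K_j\subset M_0$, with $\mu(K_j)\to1$, on which $x\mapsto\mu^c_x$ is vaguely continuous. We require that on $K_j$ the leaves are lines and the measures are non-atomic and infinite on both half-leaves. For integers $j$ and $C\ge2$, let
$$G_j=K_j\times[-j,j],\qquad A_C=\big\{(x,s):\ C^{-1}q_{1/C}(x)\le e^s\le C\mu^c_x(B^c_C(x))\big\}.$$
By Lemma~\ref{l.transport}(i), $\hat\mu(A_C)<\infty$, so $\hat\mu(A_C\setminus G_j)\to0$ as $j\to\infty$.

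Let $V_N(\hat x,A)$ be the number of times $0\le n<N$ such that $\hat f^{-n}\hat x\in A$. By conservativity and Hopf's ratio ergodic theorem~\cite[\S2.2]{Aa}, for almost every $\hat x\in G_k$ we have $V_N(\hat x,G_k)\to\infty$, and $V_N(\hat x,A)/V_N(\hat x,G_k)$ converges to a limit whose integral over $G_k$ is at most $\hat\mu(A)$. Consequently, for almost every $\hat x$, all $k$ with $\hat x\in G_k$ and all $C$,
\begin{equation}\label{e.ratio}
V_N(\hat x,G_k)\to\infty\quad\text{and}\quad\lim_{j\to\infty}\lim_{N\to\infty}\frac{V_N(\hat x,A_C\setminus G_j)}{V_N(\hat x,G_k)}=0.
\end{equation}
Let $X\subset\bigcup K_j$ be a full measure set of points $x$ having a lift $\hat x=(x,s)$ with this property.

Let $\fh\colon D\to D'$ be a u-holonomy, $x\in D\cap X$ and $y\in D'\cap X$. Let $I\subset D$ be a compact arc whose interior contains $x$ and $\fh^{-1}(y)$, and let $I'=\fh(I)$. Both arcs have positive mass. Their backward iterates are uniformly asymptotic. So, along any sequence of times at which one of the arcs $f^{-n}I$, $f^{-n}I'$ has bounded length, the difference of their lengths tends to $0$.

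\begin{claim}
There are $j$ and infinitely many $n$ such that $\hat f^{-n}\hat x$ and $\hat f^{-n}\hat y$ both belong to $G_j$.
\end{claim}
\begin{proof}
Choose $k$ such that $\hat x,\hat y\in G_k$. When $\hat f^{-n}\hat x\in G_k$, the mass of $f^{-n}I$ is bounded away from $0$ and $\infty$, by~\eqref{e.mass}. By compactness, the measures $\mu^c_z$, $z\in K_k$, are uniformly infinite on both sides and uniformly non-atomic on bounded arcs. So the length of $f^{-n}I$ is bounded away from $0$ and $\infty$, and the same holds for $f^{-n}I'$. By~\eqref{e.mass} again, there is $C$ such that
$$\hat f^{-n}\hat x\in G_k\ \Longrightarrow\ \hat f^{-n}\hat y\in A_C.$$
The same implication holds with $x$ and $y$ exchanged. By symmetry we may assume that $V_N(\hat x,G_k)\ge V_N(\hat y,G_k)$ for infinitely many $N$. By~\eqref{e.ratio} there is $j\ge k$ such that, for all large such $N$,
$$V_N(\hat y,A_C\setminus G_j)\le\tfrac12V_N(\hat y,G_k)\le\tfrac12V_N(\hat x,G_k).$$
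Thus at least half of the times $n<N$ with $\hat f^{-n}\hat x\in G_k$ satisfy $\hat f^{-n}\hat y\in G_j$.
\end{proof}

Let $J\subset I$ be a compact arc. Along a subsequence of the times given by the claim, $f^{-n}x$ and $f^{-n}y$ converge to points $x_*,y_*\in K_j$, and the arcs $f^{-n}I$, $f^{-n}J$, which have bounded length, converge to compact arcs $I_*\supset J_*$ of $\cW^c(x_*)$. The arcs $f^{-n}I'$ and $f^{-n}\fh(J)$ have the same limits. In particular $y_*\in\cW^c(x_*)$, so $\mu^c_{x_*}\propto\mu^c_{y_*}$. These measures have no atom, so the masses of the arcs converge, and $I_*$ has positive mass by~\eqref{e.mass}. Since $f$ preserves ratios of masses,
$$\frac{\mu^c_x(J)}{\mu^c_x(I)}=\frac{\mu^c_{x_*}(J_*)}{\mu^c_{x_*}(I_*)}=\frac{\mu^c_{y_*}(J_*)}{\mu^c_{y_*}(I_*)}=\frac{\mu^c_y(\fh(J))}{\mu^c_y(\fh(I))}.$$
As $J$ is arbitrary and the arcs $I$ exhaust $D$, we get $\fh_*(\mu^c_x|_D)\propto\mu^c_y|_{D'}$.
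\end{proof}

\section{A measure with zero center exponents and no invariance}\label{s.example}
In this section we prove Theorem~\ref{t.example}. It is enough to treat $k=3$: for larger $k$, take the product with the identity of $\TT^{k-3}$ and a Dirac mass. We start from a linear map having a horseshoe in which homoclinic points lie on a same center leaf. We then make the center neutral on the horseshoe, by a deformation along the center leaves as in Ma\~n\'e's derived from Anosov construction~\cite{Ma}.

\subsection{The linear model}
Let $A\in SL(3,\ZZ)$ be the companion matrix of $t^3-3t^2-1$. It has a real eigenvalue $\alpha\approx3.10$ and two non-real eigenvalues of modulus $\alpha^{-1/2}$. Let $B\in SL(2,\ZZ)$ have trace $3$. Its eigenvalues are $\beta^{\pm1}$, with $\beta\approx2.62$. Thus
\begin{equation}\label{e.rates}
\beta^{-1}<\alpha^{-1/2}<1<\beta<\alpha.
\end{equation}
We replace $A$ and $B$ by a common power, which preserves~\eqref{e.rates}, so that each of them has an invariant Cantor set conjugate to the shift on $\{0,1\}^\ZZ$. We denote these sets by $\Lambda_A\subset\TT^3$ and $\Lambda_B\subset\TT^2$, and the conjugacies by $\theta_A$ and $\theta_B$.

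The automorphism $L=A\times B$ of $\TT^5$ is partially hyperbolic for the splitting
$$E^s_0=E^s_B,\qquad E^c=E^s_A\oplus E^u_B,\qquad E^u_0=E^u_A.$$
We choose a Euclidean norm for which these four spaces are orthogonal and $A|_{E^s_A}$ is a similarity. Then $L|_{E^c}$ is the time-one map of a linear flow $(L^t)$ whose singular values lie in $[\alpha^{-1/2},\beta]$ for $0\le t\le1$.

Let $\theta=(\theta_A,\theta_B)$ and $\Lambda=\theta(\{0,1\}^\ZZ)$. This set has two properties.
\begin{itemize}
\item[(H1)] If $\xi,\xi'$ differ at finitely many places, then $\theta(\xi)$ and $\theta(\xi')$ lie in a same center leaf. Indeed their first components lie in a same stable leaf of $A$, and their second components in a same unstable leaf of $B$.
\item[(H2)] There is a small $\rho>0$ such that distinct points of $\Lambda$ never differ by a vector of $E^c$ of norm at most $4\rho$. Indeed, for two points differing by such a vector, the first components stay close in the future and the second ones stay close in the past, so the two sequences coincide.
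\end{itemize}

\subsection{Flattening the horseshoe}
Let $\delta\ll\rho$. Cut $\Lambda$ into clopen sets $\Lambda_a$ of diameter less than $\delta$, and choose $x_a\in\Lambda_a$. Let $\pi^c$ be the orthogonal projection on $E^c$. Viewing differences of nearby points as small vectors, we set
$$\iota(x)=x-\pi^c(x-x_a)\quad\text{for }x\in\Lambda_a.$$
By (H2), $\iota$ is a homeomorphism onto a set $\Lambda'$, and $\iota(\Lambda_a)$ lies in a small disc of $x_a+(E^s_0\oplus E^u_0)$. For $x\in\Lambda_{ab}=\Lambda_a\cap L^{-1}\Lambda_b$ we have
$$\iota(Lx)=L\iota(x)+c_{ab},\qquad\text{where } c_{ab}=-\pi^c(Lx_a-x_b)\in E^c,\quad|c_{ab}|=O(\delta).$$

\begin{proposition}\label{p.flatten}
For $\delta$ small there is a smooth map $\varphi\colon\TT^5\to E^c$ such that $f=L+\varphi$ is a partially hyperbolic diffeomorphism, with the same foliations $\cW^c,\cW^{cs},\cW^{cu}$ as $L$. It satisfies $f\circ\iota=\iota\circ L$ on $\Lambda$, and $Df|_{E^c}=\operatorname{id}$ on $\Lambda'$.
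\end{proposition}

\begin{proof}
Fix $\eps>0$ small. Before choosing $\delta$, fix a smooth function $\psi\colon[0,\infty)\to[0,1]$, equal to $1$ near $0$ and to $0$ on $[\rho/2,\infty)$, such that $r|\psi'(r)|\le\eps$.

By (H2), the compact sets $\iota(\Lambda_{ab})+\{v\in E^c:|v|\le\rho\}$ are pairwise disjoint. So there are open neighborhoods $O_{ab}$ of $\iota(\Lambda_{ab})-x_a$ in $E^s_0\oplus E^u_0$ such that the tubes
$$\{x_a+w+v:\ w\in O_{ab},\ v\in E^c,\ |v|<\rho\}$$
are embedded and pairwise disjoint. Let $\chi_{ab}\colon O_{ab}\to[0,1]$ be smooth, with compact support, and equal to $1$ near $\iota(\Lambda_{ab})-x_a$. We set $f=L$ outside the tubes and, in each tube,
$$f(x_a+w+v)=L(x_a+w)+L^{1-\sigma}v+\sigma c_{ab},\qquad\sigma=\chi_{ab}(w)\psi(|v|).$$
Then $f-L$ is smooth with values in $E^c$, and the two properties on $\Lambda$ and $\Lambda'$ hold.

The derivative $Df$ preserves $E^c$ and acts as $L$ on $\RR^5/E^c$. In the tubes,
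$$Df|_{E^c}=L^{1-\sigma}+O(\eps)+O(\delta\sup|\psi'|).$$
By~\eqref{e.rates}, if $\eps$ and then $\delta$ are small, the singular values of $Df|_{E^c}$ lie in a compact subinterval of $(\beta^{-1},\alpha)$. So $f$ is a local diffeomorphism homotopic to $L$, hence a diffeomorphism. The cone criterion gives invariant line bundles $E^u\subset E^c\oplus E^u_0$ and $E^s\subset E^c\oplus E^s_0$, transverse to $E^c$, which make $f$ partially hyperbolic. The linear foliations tangent to $E^c\oplus E^u_0$ and $E^c\oplus E^s_0$ are invariant.
\end{proof}

\subsection{Proof of Theorem~\ref{t.example}}
Let $\mu$ be the image by $\iota\circ\theta$ of the uniform Bernoulli measure. Its center exponents vanish. By (H2), $\Lambda'$ is discrete in each center leaf, so almost every $x$ is an atom of $\mu^c_x$. Flipping finitely many symbols preserves the Bernoulli measure. By (H1), for almost every $x$ all the points obtained in this way are therefore atoms of $\mu^c_x$.

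In the universal cover, the unstable leaves of $f$ are uniformly Lipschitz graphs over $E^u_0$ inside the affine cu-leaves. For $y\in\cW^u(x)$, let $u(x,y)$ be the $E^u_0$-component of the displacement from $x$ to $y$ along the leaf. There is a u-holonomy $\fh\colon\cW^c(x)\to\cW^c(y)$ with $\fh(x)=y$, characterized by $u(z,\fh(z))=u(x,y)$. Let $\pi_A\colon\Lambda'\to\Lambda_A$ be the first component of $\iota^{-1}$.

\begin{claim}
Let $x,y\in\Lambda'$. If their sequences coincide at all sufficiently negative places, then $y\in\cW^u(x)$. Whenever $y\in\cW^u(x)$, one has $\pi_A(y)=\pi_A(x)+u(x,y)$.
\end{claim}
\begin{proof}
In the first situation, for $n$ large the points $f^{-n}x$ and $f^{-n}y$ belong to a same set $\iota(\Lambda_{ab})$. Their difference $w_n$ is a small vector of $E^s_0\oplus E^u_0$, and $w_{n-1}=Lw_n$. So $w_n\in E^u_0$ and $|w_n|=O(\alpha^{-n})$. Since $\|Df|_{E^c}\|<\alpha$, this rate implies $y\in\cW^u(x)$.

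If $y\in\cW^u(x)$, then for $n$ large the small vector $f^{-n}y-f^{-n}x$ has $E^u_0$-component $\alpha^{-n}u(x,y)$. This component is not changed by $\iota^{-1}$, which moves points by small vectors of $E^c$. The points $\pi_A(x)$ and $\pi_A(y)$ are backward asymptotic for $A$, so the small vector $\pi_A(f^{-n}y)-\pi_A(f^{-n}x)$ lies in $E^u_A$. It thus equals $\alpha^{-n}u(x,y)$, and we apply $A^n$.
\end{proof}

Let $X$ be any set of full measure. Take a typical point $x\in X$, and let $z\in\cW^c(x)$ be the atom of $\mu^c_x$ obtained by flipping the symbol at the place $0$. The element $v=\pi_A(z)-\pi_A(x)$ of $\TT^3$ is non-zero and $A^nv\to0$, so it has infinite order. The closure of $\NN v$ is then an infinite closed subgroup, and it contains a circle. Since $\Lambda_A$ is a Cantor set, we cannot have $\Lambda_A+v\subset\Lambda_A$. Hence there is a cylinder $C\subset\Lambda'$, defined by the places $-m,\dots,m$, such that $\pi_A(y)+v\notin\Lambda_A$ for all $y\in C$.

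Since $x$ is typical, Fubini's theorem gives $y\in C\cap X$ whose sequence coincides with that of $x$ at all places $n<-m$. By the claim, $y\in\cW^u(x)$. Let $\fh$ be the u-holonomy which sends $x$ to $y$. If $\fh(z)$ belonged to $\Lambda'$, the claim would give
$$\pi_A(\fh(z))=\pi_A(z)+u(x,y)=\pi_A(y)+v\notin\Lambda_A,$$
which is absurd. So $\fh$ sends an atom of $\mu^c_x$ outside $\Lambda'$, whereas we may assume that $\mu^c_y$ is carried by $\Lambda'$. The center disintegration is not weakly u-invariant. \qed

\end{document}
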